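\documentclass{amsart}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\unnumberedfootnote}[1]{\begingroup\renewcommand{\thefootnote}{}\footnotetext[0]{#1}\endgroup}

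\title{Galois coverings with decomposable Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Galois coverings of smooth complex curves whose Prym variety is a product of polarised abelian varieties, with no restriction on the group, the genus or the ramification. Besides the classical double coverings of hyperelliptic curves, there is exactly one further series, formed by generalised dihedral coverings of degree $2m$ with $m$ odd. We also show that the Prym variety of a triple covering is never a product, and we describe the factors of exponent two for non-Galois coverings. As an application, the weight two Hecke algebra with a character of prime power order greater than $2$ has connected spectrum.
\end{abstract}

\maketitle

\unnumberedfootnote{\textit{2020 Mathematics Subject Classification:} 14H40, 14H30, 14K12, 11F33}
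\unnumberedfootnote{\textit{Key words and phrases:} Prym variety, decomposable polarisation, Galois covering, Hecke algebra.}

\section{Introduction}

The Jacobian of a smooth curve is never a product of polarised abelian varieties, because its theta divisor is irreducible. Prym varieties do not share this property, and it is a basic problem to decide for which coverings it fails. We first fix the terminology.

Let $f:X\to Y$ be a covering of degree $n\geq2$ of smooth connected complex projective curves. Its Prym variety $P=P(f)$ is the identity component of the kernel of $\Nm_f:JX\to JY$, and we always equip it with the restriction of the principal polarisation of $JX$. We call $P$ \emph{decomposable} if it is isomorphic, as a polarised abelian variety, to a product of two non-zero polarised abelian varieties.

In degree $2$ the problem is classical. Mumford \cite[Section 7]{Mum} proved that the Prym variety of an unramified double covering of a hyperelliptic curve is a product of two Jacobians, one of which may be zero. His study of the theta divisor shows that other base curves give no products. Double coverings of hyperelliptic curves with two branch points behave in the same way \cite{Dal}.

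In higher degree, much is known about weaker kinds of decomposition. A group action splits a Prym variety up to isogeny, and for several small groups the degrees of these isogenies are computed in \cite{LR}. The Prym varieties of unramified cyclic coverings of hyperelliptic curves are isogenous, and often isomorphic, to products of Jacobians when the polarisation is forgotten \cite{Ries,Ort,LO18}. Mumford's construction has also been extended to Prym--Tyurin varieties \cite{CLRR}. To our knowledge, the question of which Galois coverings of degree at least $3$ have a decomposable Prym variety has remained open. Our main result answers it.

\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $f:X\to Y$ be a Galois covering. Then $P(f)$ is decomposable if and only if there are double coverings $Y\to\PP^1$ and $C_0\to\PP^1$ by curves of positive genus, with branch sets $W\neq S$ respectively and $|S\setminus W|\leq1$, such that $f$ is the normalised pullback to $Y$ of one of the following coverings:
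\begin{enumerate}
\item $C_0\to\PP^1$, where the symmetric difference $S\symdiff W$ has at least $4$ points;
\item $C\to C_0\to\PP^1$, where $C\to C_0$ is an isogeny of elliptic curves of odd degree $m\geq3$.
\end{enumerate}
In both cases $P(f)$ has exactly two indecomposable factors.
\end{thm}

The first case consists of the examples of Mumford and Dalaljan. In the second, the Galois group is $T\rtimes\ZZ_2$, where $T$ is the kernel of the isogeny and $\ZZ_2$ acts by inversion. Such coverings exist over every elliptic or hyperelliptic curve and for every odd $m\geq 3$, and they are unramified when $S\subset W$. On the other hand, the Prym variety of a Galois covering is indecomposable as soon as the degree is not $2$ modulo $4$, or the group is abelian of order at least $3$, or the base is a non-hyperelliptic curve of genus at least $3$.

Let us outline the argument. A polarised automorphism of $P$ that fixes the kernel of the polarisation pointwise extends to $JX$, so by the Torelli theorem it comes, up to sign, from an automorphism of $X$. This observation is due to Naranjo, Ortega and Spelta \cite[Proposition 3.1]{NOS}. It was developed in \cite[Proposition 3.1]{BS}, \cite[Proposition 2.1]{BNOS} and \cite[Proposition 2.1]{BS2}, where it serves to recover the Galois group in Prym--Torelli theorems. We show that if $P=P_1\times P_2$, then a deck transformation can be applied to one factor alone, and the result is again such an automorphism. Two automorphisms of a curve can almost never act on mutually orthogonal parts of its Jacobian. This forces the Galois group to act on one of the factors through $\pm1$. The sign change on that factor then produces a lift of a hyperelliptic involution which commutes with the Galois group, and hence the fibre product in the theorem. A computation with $2$-torsion points decides which of these fibre products occur.

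The proof uses no theta divisor on $P$, which matters because the polarisation is rarely a multiple of a principal one. It also applies to every covering, not just to a general one.

The second part of the paper concerns coverings that need not be Galois. The exponent of an abelian subvariety of $JX$ means the exponent of the kernel of its restricted polarisation.

\begin{thm}[Theorems \ref{triple} and \ref{exptwo}]\label{intro2}
Let $f:X\to Y$ be a covering of degree $n\geq3$.
\begin{enumerate}
\item If $n=3$, then $P(f)$ is indecomposable.
\item Assume that $g(Y)\geq2$ and that $f^*:JY\to JX$ is injective. Then $P(f)$ has a non-zero polarised direct factor of exponent $2$ if and only if $n\equiv2\pmod4$, the curve $Y$ is hyperelliptic, and $f$ is the normalised pullback of a covering $E\to\PP^1$ with $g(E)=1$ which has only even ramification indices over three of the branch points of $Y\to\PP^1$.
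\end{enumerate}
\end{thm}

We do not obtain a full classification in the non-Galois case: decompositions in degree $n\geq4$ that are not covered by (2) remain open. Finally, we give an arithmetic application. Mazur \cite[Proposition II.10.6]{Maz} deduced from the irreducibility of the theta divisor of $J_0(N)$ that the weight two Hecke algebra of prime level has connected spectrum. Theorem \ref{intro1} allows us to run his argument with a non-trivial character.

\begin{thm}[Theorem \ref{hecke}]
Let $\chi$ be a Dirichlet character modulo $N$ whose order is a prime power greater than $2$, and assume that $S_2(N,\chi)\neq0$. Then the ring generated by the operators $T_p$ and $\langle p\rangle$, $p\nmid N$, on $S_2(N,\chi)$ has connected spectrum.
\end{thm}

\section{Preliminaries}

In this section we study the direct factors and the automorphisms of a Prym variety, and then construct the coverings that appear in Theorem \ref{intro1}.

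If $g(Y)=0$, then $P=JX$ is indecomposable, and if $g(X)=g(Y)=1$, then $P=0$. We therefore assume from now on that
$$g:=g(Y)\geq1,\qquad g(X)\geq2.$$
We put $B=f^*JY$, so that $B$ and $P$ are complementary abelian subvarieties of $JX$. For an abelian subvariety $A\subset JX$, we write $\Lambda_A=H_1(A,\ZZ)$, we denote its symmetric idempotent by $\eps_A$, and we denote the kernel of its restricted polarisation by $K_A$. Thus $K_A=\Lambda_A^*/\Lambda_A$, where $\Lambda_A^*\subset\Lambda_A\otimes\QQ$ is the dual lattice for the intersection form. The order of $K_A$ is the square of a positive integer $d(A)$. We will use the following standard facts, see \cite[Chapters 11 and 12]{BL} and \cite[Proposition 3.2.9]{LR}.

\begin{itemize}
\item[(F1)] The group $K_A$ is the intersection of $A$ with its complement in $JX$. In particular $K_P=K_B=P\cap B$. Since $JX$ is indecomposable, $K_A\neq0$ whenever $0\neq A\neq JX$.
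\item[(F2)] Let $p:X\to Z$ be a covering of degree $k$ and let $N=\ker p^*$. Then
$$K_{p^*JZ}=p^*(N^\perp)\simeq N^\perp/N,\qquad d(p^*JZ)=k^{g(Z)}/|N|,$$
where $N^\perp\subset JZ[k]$ is the orthogonal for the Weil pairing. The group $N$ is the character group of the maximal unramified abelian covering of $Z$ through which $p$ factors.
\item[(F3)] (Torelli theorem.) For a curve $X$ of genus at least $2$, the map $a\mapsto a_*$ is injective on $\Aut(X)$, and every polarised automorphism of $JX$ equals $a_*$ or $-a_*$ for some $a\in\Aut(X)$.
\end{itemize}

\begin{defn}
Let $A\subset P$ be an abelian subvariety and $A'$ its complement in $P$. We call $A$ a \emph{factor} of $P$ if the addition map $A\times A'\to P$ is an isomorphism. A factor is \emph{proper} if it is neither $0$ nor $P$.
\end{defn}

Equivalently, $A$ is a factor if $\eps_A$ preserves $\Lambda_P$. Complementary subvarieties are orthogonal, so $P$ is decomposable exactly when it has a proper factor. In that case $K_P=K_A\oplus K_{A'}$.

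\begin{lem}\label{criterion}
An abelian subvariety $A\subset P$ is a factor if and only if $K_A\subset B$.
\end{lem}

\begin{proof}
By (F1), the inclusion $K_A\subset B$ is equivalent to $K_A\subset K_P$, that is, to $\Lambda_A^*\subset\Lambda_P^*$. This says that $\Lambda_A^*$ pairs integrally with $\Lambda_P$, or equivalently with its orthogonal projection $\eps_A\Lambda_P$. The dual of $\Lambda_A^*$ is $\Lambda_A$, so the last condition means $\eps_A\Lambda_P\subset\Lambda_A$.
\end{proof}

The next statement is the well-known uniqueness of the decomposition of a polarised abelian variety \cite{Deb}. We include a short proof.

\begin{lem}\label{unique}
The variety $P$ is the product of its minimal non-zero factors, and every factor is a sum of some of them.
\end{lem}

\begin{proof}
It suffices to show that any two symmetric idempotents $e,e'\in\End(P)$ commute. The endomorphism $u=ee'e$ is symmetric and its eigenvalues lie in $[0,1]$. The product of its non-zero eigenvalues on $\Lambda_P$ is a positive integer, so they all equal $1$ and $u^2=u$. Writing $\dagger$ for the Rosati involution, we obtain
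$$(e'e-u)^\dagger(e'e-u)=u-u^2=0.$$
Hence $e'e=u$ is symmetric, which means $e'e=ee'$.
\end{proof}

Let $\Gamma$ be the group of polarised automorphisms of $JX$ that restrict to the identity on $B$. The following lemma is the argument of \cite[Proposition 3.1]{NOS}, \cite[Proposition 3.1]{BS} and \cite[Proposition 2.1]{BNOS}, written for an arbitrary covering.

\begin{lem}\label{glue}
\begin{enumerate}
\item Restriction to $P$ identifies $\Gamma$ with the group of polarised automorphisms of $P$ that fix $K_P$ pointwise.
\item Let $a\in\Aut(X)$ and $\delta\in\{\pm1\}$ satisfy $\delta a_*\in\Gamma$. Then $a$ descends to an automorphism of $Y$ that acts on $JY$ as $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $\Gamma$ preserves $P$, fixes $K_P\subset B$ pointwise, and is determined by its restriction to $P$. Conversely, let $u$ be a polarised automorphism of $P$ that fixes $K_P$ pointwise. Then $(\id,u)$ fixes the kernel $\{(x,-x):x\in K_P\}$ of the addition map $B\times P\to JX$, so it descends to $JX$. It preserves the intersection form because $B$ and $P$ are orthogonal. This proves (1).

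In (2), the image of $\delta a_*-1$ lies in $P$, so $\Nm_f\circ a_*=\delta\Nm_f$. If $f(x)=f(x')$, it follows that the divisor $f(ax)-f(ax')$ is principal. As $g\geq1$, we get $f(ax)=f(ax')$. The same holds for $a^{-1}$. Hence $a$ descends to an automorphism of $Y$, and the equality of norm maps gives its action on $JY$.
\end{proof}

The next lemma is the source of all our indecomposability statements.

\begin{lem}\label{orth}
Let $Z$ be a curve of genus at least $2$ and let $a,b\in\Aut(Z)$ be commuting automorphisms of prime orders such that $(1-a_*)(1-b_*)=0$. Assume that $Z/\langle a,b\rangle$ has positive genus. Then $a$ and $b$ are distinct involutions and $Z/\langle ab\rangle$ has genus $1$.
\end{lem}

\begin{proof}
If $a$ and $b$ generated the same group, then $(1-a_*)(1-b_*)$ would be invertible on the non-trivial eigenspaces of $a_*$. These are not all zero by (F3). Hence $M=\langle a,b\rangle$ is the direct product of $\langle a\rangle$ and $\langle b\rangle$.

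Let $h\geq1$ be the genus of $Z/M$. For a character $\chi$ of $M$, let $r_\chi$ be the number of branch points of $Z\to Z/M$ at which $\chi$ is non-trivial on the inertia group. By the Chevalley--Weil formula, for $\chi\neq1$ the $\chi$-eigenspace of $H_1(Z,\CC)$ has dimension $2h-2+r_\chi$.

Call $\chi$ mixed if $\chi(a)\neq1$ and $\chi(b)\neq1$. By assumption, the eigenspace of a mixed character vanishes. Therefore $h=1$ and $r_\chi=0$ for all mixed $\chi$. If $a$ or $b$ has odd order, the mixed characters generate the character group of $M$. Then $Z\to Z/M$ is unramified and $g(Z)=1$, a contradiction. So both orders are $2$, and the only mixed character has kernel $\langle ab\rangle$. Thus $Z/\langle ab\rangle$ is an unramified covering of a curve of genus $1$.
\end{proof}

We now turn to the construction of the examples. Let $\varphi:Y\to\PP^1$ and $\psi_0:C_0\to\PP^1$ be double coverings by curves of positive genus, with branch sets $W\neq S$ respectively. Let $q:C\to C_0$ be an unramified covering of degree $m$, where we require $m=1$ unless $g(C_0)=1$.

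If $m>1$, we may choose origins so that $q$ is an isogeny and $\psi_0$ is the quotient by $-1$. In all cases, $\psi=\psi_0\circ q$ is therefore Galois with group $T\rtimes\ZZ_2$, where $T$ is the Galois group of $q$ and $\ZZ_2$ acts by inversion. Taking normalised fibre products, we obtain the diagram
\begin{equation}\label{diagram}
\begin{tikzcd}[column sep=large]
X \arrow[r,"\tilde q"] \arrow[d,"\pi"'] & X_0 \arrow[r,"f_0"] \arrow[d,"\pi_0"'] & Y \arrow[d,"\varphi"]\\
C \arrow[r,"q"'] & C_0 \arrow[r,"\psi_0"'] & \PP^1.
\end{tikzcd}
\end{equation}
The curve $X_0$ is connected because $S\neq W$. If $m>1$, then $|S|=4\leq|W|$, so $W\not\subset S$. In this case both $\pi_0$ and $\pi$ are ramified, and $X$ is connected too. Hence $f=f_0\circ\tilde q$ is a Galois covering with group $T\rtimes\ZZ_2$. The involution of $\pi$ acts as $1$ on $\pi^*JC$ and as $-1$ on $B$, so $\pi^*JC\subset P$.

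\begin{defn}\label{special}
Diagram \eqref{diagram} is called \emph{special} if $m$ is odd, $|S\setminus W|\leq1$, and either $m>1$ or $|S\symdiff W|\geq4$. A covering $f$ is called special if it arises from a special diagram.
\end{defn}

\begin{prop}\label{construction}
The subvariety $A=\pi^*JC$ is a proper factor of $P(f)$ if and only if Diagram \eqref{diagram} is special.
\end{prop}

\begin{proof}
We first consider $f_0$. Put $r=|S\setminus W|$, $B_0=f_0^*JY$ and $A_0=\pi_0^*JC_0$. The covering $X_0\to\PP^1$ has group $\ZZ_2\times\ZZ_2$, and its third intermediate curve $C'$ is branched over $S\symdiff W$. The complement of $A_0$ in $P(f_0)$ is the pullback $A_0'$ of $JC'$, and
$$g(C_0)+g(C')=g-1+r.$$
In particular, $A_0\neq P(f_0)$ if and only if $|S\symdiff W|\geq4$.

The curve $X_0$ is unramified over $Y$ exactly when $r=0$, over $C_0$ exactly when $W\subset S$, and over $C'$ exactly when $S\cap W=\emptyset$. These three conditions exclude one another. By (F2), the addition map $A_0\times A_0'\to P(f_0)$ has degree
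$$\frac{d(A_0)\,d(A_0')}{d(B_0)}=
\begin{cases}
1&\text{if } r=0,\\
2^{r-2}&\text{if } W\subset S \text{ or } S\cap W=\emptyset,\\
2^{r-1}&\text{otherwise.}
\end{cases}$$
If $S\cap W=\emptyset$, then $r=|S|\geq4$. So Lemma \ref{criterion} gives
\begin{equation}\label{double}
K_{A_0}\subset B_0\quad\Longleftrightarrow\quad r\leq1,\ \text{ or }\ W\subset S\text{ and }r=2.
\end{equation}
In the last case $|S\symdiff W|=2$, so $A_0=P(f_0)$ is not proper. This proves the proposition for $m=1$.

Now let $m>1$. Since $\pi_0$ and $\pi$ are ramified, the maps $\pi_0^*$ and $\pi^*$ are injective, and
$$K_{A_0}=\pi_0^*(JC_0[2]),\qquad K_A=\pi^*(JC[2]).$$
We claim that $K_A\subset B$ if and only if $m$ is odd and $K_{A_0}\subset B_0$. If $m$ is odd, then $q^*$ is bijective on $2$-torsion points, so $K_A=\tilde q^*K_{A_0}$. This gives one implication.

Conversely, assume that $K_A\subset B$ and let $x\in JC[2]$. Write $\pi^*x=f^*y$ and $x=q^*x_0$. Then
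$$f_0^*y-\pi_0^*x_0\in\ker\tilde q^*=\pi_0^*(\ker q^*),$$
where the equality holds because both kernels consist of the line bundles defined by the characters of $T$. After changing $x_0$ by an element of $\ker q^*$, we may assume that $\pi_0^*x_0=f_0^*y$. The involution of $f_0$ acts as $-1$ on $A_0$ and as $1$ on $B_0$, so $2x_0=0$. We have shown that $q^*$ maps the group
$$\{x_0\in JC_0[2]:\pi_0^*x_0\in B_0\}$$
onto $JC[2]$. Hence this group has order $4$, which means $K_{A_0}\subset B_0$. Moreover, $q^*$ is injective on $JC_0[2]$, so $m=|\ker q^*|$ is odd. This proves the claim.

Since $W\not\subset S$, the claim, the equivalence \eqref{double} and Lemma \ref{criterion} show that $A$ is a factor exactly when $m$ is odd and $r\leq1$. It is proper, because $\dim A=1$ and
$$\dim P\geq m\,(g(X_0)-1)+1-g\geq (m-1)g+1>1.\qedhere$$
\end{proof}

\section{Proof of the classification theorem}

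We begin by showing that a decomposition of the Prym variety splits the group $\Gamma$. This holds for any covering.

\begin{prop}\label{split}
Let $P=P_1\times\ldots\times P_k$ be a decomposition into non-zero factors, and let $\Gamma_i\subset\Gamma$ be the subgroup that acts trivially on all $P_l$ with $l\neq i$. Then $\Gamma$ preserves each $P_i$ and $\Gamma=\Gamma_1\times\ldots\times\Gamma_k$.
\end{prop}

\begin{proof}
An element $\gamma\in\Gamma$ permutes the minimal non-zero factors of $P$. If $A$ is one of them, then $K_A$ is non-zero by (F1) and is contained in $B$ by Lemma \ref{criterion}. Therefore $A\cap\gamma(A)\neq0$, and Lemma \ref{unique} gives $\gamma(A)=A$. By the same lemma, $\gamma$ preserves every factor.

Consider the automorphism of $P$ that equals $\gamma$ on $P_i$ and the identity on the other $P_l$. It is polarised and fixes $K_P=\bigoplus_l K_{P_l}$ pointwise. By Lemma \ref{glue}, it comes from an element of $\Gamma_i$. The product of these $k$ elements is $\gamma$.
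\end{proof}

For the rest of this section, $f$ is Galois with group $G$. We put
$$G^+=\{a\in\Aut(X):a_*\in\Gamma\}\supset G$$
and regard $G^+$ as a subgroup of $\Gamma$. By (F3), every element of $\Gamma\setminus G^+$ has the form $-a_*$, so the product of two such elements lies in $G^+$. Hence
\begin{equation}\label{index}
[\Gamma:G^+]\leq2.
\end{equation}
The identity component of the fixed locus of $G^+$ in $JX$ is $B$, as it is for $G$. Thus $Y^+=X/G^+$ has genus $g$, and the covering $f^+:X\to Y^+$ has the same $B$, $P$ and $\Gamma$ as $f$. If $g\geq2$, then $Y=Y^+$. If $g=1$, then $Y\to Y^+$ is unramified.

\begin{lem}\label{onefactor}
Assume that $G=G^+$ and that $P=P_1\times P_2$ with $P_1,P_2\neq0$. Then $G\cap\Gamma_1$ or $G\cap\Gamma_2$ is trivial.
\end{lem}

\begin{proof}
Otherwise we can choose elements $a\in G\cap\Gamma_1$ and $b\in G\cap\Gamma_2$ of prime orders. They commute by Proposition \ref{split}. The image of $1-b_*$ lies in $P_2$, where $a_*$ is the identity, so $(1-a_*)(1-b_*)=0$. The curve $X/\langle a,b\rangle$ covers $Y$, so it has positive genus.

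By Lemma \ref{orth}, the map $f$ factors through a double covering of a curve of genus $1$. Then $B$ is the pullback of the Jacobian of this curve, and (F2) gives $d(P)=d(B)\leq2$. This is impossible, since $d(P)=d(P_1)d(P_2)\geq4$ by (F1).
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
The Prym variety of a Galois covering is decomposable if and only if the covering is special. In this case it has exactly two minimal non-zero factors, namely $\pi^*JC$ and its complement.
\end{thm}

\begin{proof}
Special coverings have decomposable Prym varieties by Proposition \ref{construction}. For the converse, let $P=P_1\times P_2$ with $P_1,P_2\neq0$, and assume first that $G=G^+$.

By Lemma \ref{onefactor}, we may suppose that $G\cap\Gamma_1$ is trivial. Then $|\Gamma_1|\leq2$ by \eqref{index}. The group $G$ acts on $P_1$ through its projection to $\Gamma_1$, and it has only finitely many fixed points on $P$. Therefore this projection is surjective, $\Gamma_1$ has order $2$, and its generator $\rho$ acts on $P_1$ as $-1$. In other words,
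$$\rho=1-2\eps_{P_1}.$$
Since $\rho\notin G$, we have $\rho=-j_*$ for some $j\in\Aut(X)$. The element $\rho$ is a central involution of $\Gamma=\Gamma_1\times\Gamma_2$. Hence, by (F3), $j^2=\id$ and $j$ commutes with $G$. By Lemma \ref{glue}, $j$ descends to an involution of $Y$ which acts as $-1$ on $JY$, and so defines a double covering $\varphi:Y\to\PP^1$. Thus $X\to\PP^1$ is Galois with group $G\times\langle j\rangle$.

Let $\pi:X\to C=X/\langle j\rangle$ be the quotient map. Then $C\to\PP^1$ is Galois with group $G$, and $X$ is the normalisation of $Y\times_{\PP^1}C$. From $1+j_*=2\eps_{P_1}$ we get $P_1=\pi^*JC$, and in particular $g(C)\geq1$.

Let $T\subset G$ be the kernel of the projection to $\Gamma_1$. It has index $2$ and acts trivially on $P_1$, hence also on $JC$. If $g(C)\geq2$, then $T$ is trivial by (F3). If $g(C)=1$, then $T$ acts on $C$ by translations. In both cases $q:C\to C_0=C/T$ is unramified. The curves $C_0$ and $Y$ are distinct double coverings of $\PP^1$, so their branch sets differ. We have obtained Diagram \eqref{diagram}, and $\pi^*JC$ is a proper factor. By Proposition \ref{construction}, the diagram is special.

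Now we drop the assumption $G=G^+$. By what we have proved, $f^+$ is special, so $G^+=T\rtimes\ZZ_2$ with $|T|$ odd. The involutions of this group are all conjugate and generate it. Only the case $g=1$ needs attention. Here $f^+$ is ramified because $g(X)\geq2$, while $T$ acts freely on $X$. So one involution of $G^+$, and hence every one, has a fixed point. Since $Y\to Y^+$ is unramified, $G$ contains every element of $G^+$ that has a fixed point. Therefore $G=G^+$ and $f$ is special.

Finally, suppose that $P=P_1\times P_2\times P_3$ with three non-zero factors. Each $\Gamma_i$ is non-trivial, because $G$ acts non-trivially on $P_i$. So $\Gamma_2\times\Gamma_3$ has order at least $4$ and meets $G$ non-trivially by \eqref{index}. Applying Lemma \ref{onefactor} to $P_1\times(P_2\times P_3)$, we see that $G\cap\Gamma_1$ is trivial and $|\Gamma_1|=2$. By symmetry $|\Gamma|=8$, and hence $|G|=4$. This contradicts the fact that $|G|$ is twice an odd number.
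\end{proof}

\begin{cor}
Let $f:X\to Y$ be a Galois covering with group $G$. If $|G|\not\equiv2\pmod4$, or $G$ is abelian of order at least $3$, or $Y$ has no map of degree $2$ to $\PP^1$, then $P(f)$ is indecomposable.
\end{cor}

\begin{rem}
The simplest unramified example of the second kind in Theorem \ref{intro1} can be checked directly. Take $g=2$, $S\subset W$ and $m=3$, so that $f$ is an unramified $S_3$-covering by a curve of genus $7$. The elliptic curve $\pi^*JC$ has polarisation of type $(2)$, and its complement $P(\tilde q)$ in $P(f)$ has type $(1,1,3,3)$. Their intersection is killed by both $2$ and $3$, so it is trivial.
\end{rem}

\section{Prym varieties of non-Galois coverings}

A non-Galois covering may have no deck transformations, so Proposition \ref{split} need not give any information. We treat two situations in which suitable automorphisms can still be found. For triple coverings they live on the Galois closure. The Prym varieties of the non-cyclic unramified triple coverings of genus $2$ curves were studied in detail in \cite{LO11}.

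\begin{thm}\label{triple}
The Prym variety of a triple covering is indecomposable.
\end{thm}

\begin{proof}
By Theorem \ref{main}, we may assume that $f$ is not Galois. Let $Z\to Y$ be its Galois closure, with group $S_3=\langle\s,j\rangle$, where $\s$ has order $3$ and $\pi:Z\to X$ is the quotient by $j$. Put $H=H_1(Z,\ZZ)$ and $V=H\otimes\QQ$. We call an endomorphism of $V$ integral if it preserves $H$.

Suppose that $P$ has a proper factor $A$, and write $\eps=\eps_A$. Consider the symmetric elements
$$\beta=\pi^*\eps\,\pi_*,\qquad e=\frac13\sum_{k=0}^2\s^k\beta\s^{-k}$$
of $\End(JZ)\otimes\QQ$. Let $R$ be the two-dimensional irreducible rational representation of $S_3$. We have $V=V^\s\oplus(R\otimes M)$ for a vector space $M$, and $\pi^*$ identifies $\Lambda_P\otimes\QQ$ with $R^j\otimes M\simeq M$. In these terms, $\beta$ vanishes on $V^\s$ and equals $(1+j)\otimes\eps$ on $R\otimes M$. The three transpositions sum to zero on $R$, so $e$ vanishes on $V^\s$ and equals $1\otimes\eps$ on $R\otimes M$. In particular, $e$ is an idempotent which commutes with $S_3$, and $\beta=e(1+j)$.

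Put $\theta=\s-\s^{-1}$. We claim that $e\theta$ is integral. Since $f_*\pi_*\theta=0$, we have $\pi_*\theta H\subset\Lambda_P$. As $A$ is a factor, $\eps$ preserves $\Lambda_P$, so $\beta\theta$ is integral. The lattice $H$ is unimodular, so the adjoint $-\theta\beta$ is integral as well. Using $j\theta=-\theta j$, we conclude that
$$\beta\theta+\theta\beta=e\bigl((1+j)\theta+\theta(1+j)\bigr)=2e\theta$$
is integral. On the other hand, $K_A\subset K_B$ is killed by $3$ by (F2). Therefore $3\eps$ preserves $H_1(X,\ZZ)$, and $9e$ is integral. Since $2$ and $9$ are coprime, the claim follows.

As $\s-1=-\s^{-1}\theta$, the element
$$\gamma_1=1+(\s-1)e$$
is an endomorphism of $JZ$. It acts as $\s$ on $eV$ and as the identity on the orthogonal complement, so it is a polarised automorphism of order $3$. Similarly, $\gamma_2=\s\gamma_1^{-1}$ acts as $\s$ on $R\otimes(1-\eps)M\neq0$ and as the identity on the orthogonal complement. Thus $\gamma_1$ and $\gamma_2$ commute and $(1-\gamma_1)(1-\gamma_2)=0$.

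By (F3) and the equality $\gamma_i=\gamma_i^4$, both are induced by automorphisms of $Z$ of order $3$. They act trivially on $V^\s\neq0$, so the quotient of $Z$ by the group they generate has positive genus. This contradicts Lemma \ref{orth}.
\end{proof}

In Theorem \ref{main}, the factor $\pi^*JC$ always has exponent $2$. A factor of exponent $2$ provides an element of $\Gamma$ for any covering, which leads to the following result.

\begin{thm}\label{exptwo}
Let $f:X\to Y$ be a covering of degree $n\geq3$ with $g\geq2$, and assume that $f^*$ is injective. The following conditions are equivalent.
\begin{enumerate}
\item The variety $P$ has a non-zero factor $A$ with $2K_A=0$.
\item We have $n\equiv2\pmod4$, and there are a double covering $\varphi:Y\to\PP^1$ and a covering $\psi:E\to\PP^1$ of degree $n$ with $g(E)=1$, such that $f$ is the normalised pullback of $\psi$ and all ramification indices of $\psi$ over some three branch points of $\varphi$ are even.
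\end{enumerate}
In this case, the pullback of $JE$ is a proper factor of $P$.
\end{thm}

\begin{proof}
We describe the $2$-torsion points of a Jacobian as the rational functions with even divisor, taken modulo squares. This description is compatible with pullbacks. If $\varphi:Y\to\PP^1$ has branch set $W\not\ni\infty$, and $I\subset W$ has even cardinality, we put $p_I=\prod_{w\in I}(t-w)$. Then $\CC(Y)=\CC(t)(\sqrt{p_W})$, and every point of $JY[2]$ is represented by some $p_I$.

For a covering $\psi:C\to\PP^1$ of degree $n$, let $\Sigma\subset W$ be the set of points over which all ramification indices of $\psi$ are even, and let $s=|\Sigma|$. The function $p_I$ has even divisor on $C$ if and only if $I\subset\Sigma$. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2g(C)-2\geq\frac n2\,(s-4).
\end{equation}

Assume (1). By (F2) we have $K_P\simeq(\ZZ_n)^{2g}$. This group has the non-zero direct summand $K_A$ of exponent $2$. Hence $n\equiv2\pmod4$, and so $n\geq6$. Since $2K_A=0$, the element $\rho=1-2\eps_A$ is an endomorphism of $JX$, and it is an involution in $\Gamma$. By (F3) and Lemma \ref{glue}, either $\rho=a_*$ for a deck involution $a$, or $\rho=-j_*$ for an involution $j$ that lifts a hyperelliptic involution of $Y$.

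In the first case, $A$ is the Prym variety of $X\to Z=X/\langle a\rangle$. By (F1) and (F2), we have $|K_A|\geq2^{2g(Z)-2}$. Since $K_A\subset B[2]$, we get $g(Z)\leq g+1$. But $Z\to Y$ has degree at least $3$, so $g(Z)\geq3g-2>g+1$, a contradiction.

So we are in the second case. Let $\pi:X\to C=X/\langle j\rangle$ be the quotient map and $\psi:C\to\PP^1$ the induced covering of degree $n$. Then $A=\pi^*JC$ and $\CC(X)=\CC(C)(\sqrt{p_W})$, so $f$ is the normalised pullback of $\psi$. The covering $\pi$ is unramified if and only if $\Sigma=W$. Put $h=g(C)\geq1$ and $N=\ker\pi^*$. The subgroup $N^\perp\subset JC[2]$ has rank $2h$ if $\pi$ is ramified, and rank $2h-1$ otherwise.

Let $x\in N^\perp$ be represented by $u\in\CC(C)$. Then $\pi^*x\in K_A\subset B$. As $f^*$ is injective, $\pi^*x=f^*y$ for some $y\in JY[2]$. Hence $up_I$ is a square in $\CC(X)$ for some $I$, and so $u$ equals $p_I$ or $p_{W\setminus I}$ modulo the squares of $\CC(C)$. Thus every element of $N^\perp$ is represented by a subset of $\Sigma$ of even cardinality, and $N^\perp$ has rank at most $s-1$.

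In particular $2h\leq s$. If $s\geq6$, then \eqref{RH} gives $s-2\geq3(s-4)$, which is false. Therefore $s\leq5<|W|$, the covering $\pi$ is ramified, and $2h\leq s-1$. If $s=5$, then $h\leq2$, while \eqref{RH} gives $2h-2\geq3$. Hence $s\leq4$, so $h=1$ and $s\geq3$. This proves (2) with $E=C$.

Now assume (2), and let $w_1,w_2,w_3\in\Sigma$. By \eqref{RH} we have $s\leq4$, so the double covering $\pi:X\to E$ is ramified. Its involution acts as $1$ on $A=\pi^*JE$ and as $-1$ on $B$. Hence $A\subset P$, and $K_A=\pi^*(JE[2])$ by (F2).

Let $I=\{w_1,w_2\}$. If $p_I$ were a square in $\CC(E)$, then $\psi$ would factor through the double covering $D\to\PP^1$ branched over $I$. The map $E\to D$ would have odd degree $n/2$ and only even ramification indices over a preimage of $w_3$, which is impossible. The same applies to the other two pairs. Consequently, the three functions $p_I$ with $I\subset\{w_1,w_2,w_3\}$ and $|I|=2$ represent the three non-zero points of $JE[2]$. They also represent points of $JY[2]$, so $K_A\subset B$. By Lemma \ref{criterion}, $A$ is a factor. It is proper because $\dim P\geq(n-1)(g-1)>1$.
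\end{proof}

The condition in Theorem \ref{exptwo} is compatible with the largest possible monodromy.

\begin{cor}
Let $Y$ be a hyperelliptic curve of genus $g\geq2$ and let $n\geq6$ with $n\equiv2\pmod4$. Then $Y$ has a covering of degree $n$ with monodromy group $A_n$ or $S_n$ whose Prym variety is decomposable. If $n\leq4g-2$, the covering can be chosen to be unramified.
\end{cor}

\begin{proof}
Write $n=2m$, and let $\Delta$ be the dihedral group of order $n$, generated by two reflections $s_1,s_2$. Let $\Delta$ act on itself by left multiplication, so that each $s_i$ is a product of $m$ disjoint transpositions. In the relation $s_1s_1s_2s_2=1$, replace the last entry by its $m$ transpositions. The Riemann existence theorem gives a connected covering $\psi:E\to\PP^1$ of degree $n$ with these local monodromies at any prescribed $m+3$ points. By the Riemann--Hurwitz formula, $g(E)=1$.

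The monodromy group of $\psi$ contains the transpositions $(x,s_2x)$ for $x\in\Delta$, together with their conjugates under $\Delta$. Since all reflections of $\Delta$ are conjugate, these include all the transpositions $(y,yr)$ with $y\in\Delta$ and $r$ a reflection. They form a connected graph on $\Delta$, so they generate $S_n$.

Place the first three branch points of $\psi$ in the branch set $W$ of $Y\to\PP^1$, and let $f$ be the normalised pullback of $\psi$. Its monodromy group has index at most $2$ in $S_n$. Hence $f$ is connected, is not cyclic and has no intermediate coverings, so $f^*$ is injective and Theorem \ref{exptwo} applies. If $n\leq4g-2$, all $m+3$ branch points can be placed in $W$. As all ramification indices of $\psi$ are at most $2$, the covering $f$ is then unramified.
\end{proof}

\section{Hecke algebras with a character}

Let $\chi$ be a Dirichlet character modulo $N$ with $S_2(N,\chi)\neq0$. In particular, $\chi$ is even. Let $\TT$ be the subring of $\End(S_2(N,\chi))$ generated by the operators $T_p$ and $\langle p\rangle$ for the primes $p\nmid N$. We refer to \cite[Chapters 5 and 6]{DS} for the action of these operators on modular Jacobians. The passage from indecomposability to connectedness in the following proof is Mazur's \cite[Proposition II.10.6]{Maz}.

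\begin{thm}\label{hecke}
If the order of $\chi$ is a prime power $\ell^k>2$, then $\Spec\TT$ is connected.
\end{thm}

\begin{proof}
Let $X$ and $Y$ be the quotients of $X_1(N)$ by the diamond operators in $\ker\chi$ and $\ker\chi^\ell$, respectively. The covering $X\to X_0(N)$ is cyclic of degree $\ell^k$, and $f:X\to Y$ is cyclic of degree $\ell$. The cotangent space of $P=P(f)$ is the direct sum of the spaces $S_2(N,\chi^i)$ over $i\in(\ZZ/\ell^k\ZZ)^\times$. These spaces are the Galois conjugates of $S_2(N,\chi)$, so $\TT$ is a subring of $\End(P)$. The Rosati involution corresponds to the adjoint for the Petersson product, and all elements of $\TT$ are normal operators. Hence every idempotent of $\TT$ is symmetric.

Suppose that $\Spec\TT$ is disconnected. Then $\TT$ has an idempotent $e\neq0,1$, and $P=eP\times(1-e)P$ is decomposable. If $\ell$ is odd, this contradicts Theorem \ref{main}.

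Let $\ell=2$, so that $k\geq2$. By Theorem \ref{main}, $f$ comes from a special diagram with $m=1$, and we may assume that $eP=\pi^*JC_0$. Let $\s$ and $j$ be the involutions of $f$ and $\pi$, and let $\tau\in\Aut(X)$ be a diamond operator with $\tau^2=\s$. Since $\tau$ preserves $eP$, it commutes with $j_*=2\eps_{eP}-1$, and hence with $j$. So $\tau$ acts on $X/\langle\s,j\rangle=\PP^1$. It acts as a non-trivial involution, because $\tau$ has order $4$ and does not belong to $\langle\s,j\rangle$.

Let $z\in\PP^1$ be one of its two fixed points. The fibre of $C_0\to\PP^1$ over $z$ has at most two points and is preserved by $\tau$, so $\tau^2=\s$ fixes it pointwise. But $\s$ induces the covering involution of $C_0\to\PP^1$, and therefore $z\in S$. The same argument for $C'=X/\langle\s j\rangle$ gives $z\in S\symdiff W$. Thus both fixed points lie in $S\setminus W$, contradicting $|S\setminus W|\leq1$.
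\end{proof}

\begin{rem}
The irreducible components of $\Spec\TT$ correspond to the Galois orbits of the systems of eigenvalues in $S_2(N,\chi)$. Theorem \ref{hecke} therefore says that any two of these orbits are joined by a chain of congruences, modulo varying primes, which passes only through forms of weight $2$, level $N$ and character conjugate to $\chi$.
\end{rem}

\end{document}
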